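\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{{\bf R}}
\newcommand{\Z}{{\bf Z}}
\newcommand{\mf}{\mathfrak}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\oo}{\mathfrak{o}}
\newcommand{\slt}{\mathfrak{sl}_2(\R)}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Exp}{Exp}

\begin{document}

\title{Conformal actions of semisimple groups on noncompact Lorentz manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
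Deffaf, Melnick and Zeghib described the nonproper isometric actions on Lorentz manifolds of semisimple groups with finite center and no local $SL_2(\R)$-factor. We extend their theorem to conformal actions, with no assumption of compactness, completeness or homogeneity. We then prove a theorem of Ferrand--Obata type for every semisimple group whose noncompact part is not locally $SL_2(\R)$: either the group preserves a metric in the conformal class, or some open set is conformally flat. For $SL_2(\R)$ we give a real-analytic counterexample.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Framework}
On a noncompact manifold, a group action constrains the geometry only under some dynamical hypothesis. For conformal actions there are two natural ones. The action may be \emph{nonproper}, or it may be \emph{essential}, meaning that it preserves no metric in the conformal class. In Riemannian signature, the Ferrand--Obata theorem says that an essential action occurs only on the round sphere or on Euclidean space. Nothing of the kind holds for general groups on noncompact Lorentz manifolds, where Alekseevsky \cite{Al} found many essential flows of metrics that are not conformally flat. We study both hypotheses for semisimple groups.

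\subsection{The isometric theorem}
Write $dS_n$, $AdS_{n+1}$ and ${\bf H}^n$ for de Sitter, anti-de Sitter and hyperbolic space. The following result completes work of Kowalsky \cite{Ko}.

\begin{theorem}[Deffaf--Melnick--Zeghib \cite{DMZ} 1.8, 1.9] \label{dmz}
Suppose that a semisimple group with finite center and no local $SL_2(\R)$-factor acts isometrically and nonproperly on a Lorentz manifold $M$. Then some factor, locally $O(2,n)$ or $O(1,n)$, acts nonproperly. In the first case $M$ is, up to finite covers, a warped product with fiber $AdS_{n+1}$. In the second, $M$ consists of warped products with fibers $dS_n$ (up to finite covers) and ${\bf H}^n$, separated by light cones and fixed points.
\end{theorem}

\subsection{Other works}
Conformal actions have mostly been studied in two situations. For \emph{compact} $M$, after Bader--Nevo \cite{BN} and Frances--Zeghib \cite{FZ}, Pecastaing \cite{Pe} proved that an essential semisimple group forces conformal flatness. He also showed that an action of $SU(1,n)$, $n\geq 2$, forces $M$ to be a quotient of the universal cover of the Einstein universe. For \emph{homogeneous} $M$, Bader \cite{Ba} classified the essential actions of simple groups, degenerate metrics included; general transitive groups are treated in \cite{AG} and \cite{LMZ}. With neither assumption, Adams and Stuck \cite{AS} proved that conformal actions of $SL_n(\R)$, $n\geq 3$, are proper.

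\subsection{The technique}
We use Kowalsky's Gauss map to find nilpotent isotropy, and the Cartan connection to understand nearby points. The resulting list of orbits is essentially known from the homogeneous theory (\cite{Ba}, \cite{ADZ}, \cite{DMZ}, \cite{BFZ}), and the conclusion of Lemma \ref{flat} is in \cite{Pe} for compact $M$. We give short proofs of both, because we also need the transverse information.

The main new step concerns $O(1,n)$. Its actions reduce to a homothetic flow on a smaller Lorentz manifold. This flow is either proper or has a compact orbit, and when it is proper we build an invariant metric. In \cite{Pe} a periodic orbit is obtained from Pesin theory, using compactness; here it comes from an estimate on the exponential map.

\subsection{Results}
The Einstein universe $Ein^d$ is the projectivized isotropic cone of $\R^{2,d}$. Its conformal group is $PO(2,d)$. The groups $O(1,n)$, $O(2,n)$ and $SU(1,n)$ have \emph{standard} actions on it, through the subspaces $\R^{1,n}$, $\R^{2,n}$ and ${\bf C}^{1,n}=\R^{2,2n}$ of $\R^{2,d}$. The group $O(1,n)$ also has a \emph{diagonal} action, through $\R^{1,n}\oplus\R^{1,n}$. We call an orbit of $O(1,n)$ a \emph{light cone} if its isotropy algebra is that of a nonzero isotropic vector of $\R^{1,n}$.

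\begin{theorem} \label{main}
Let $G$ be a semisimple group with finite center and no local $SL_2(\R)$-factor, acting conformally and nonproperly on a Lorentz manifold $M$ of dimension $d\geq 3$. Then some simple factor $G_1$ acts nonproperly. For every such factor one of the following holds, all identifications being conformal and $\g_1$-equivariant.
\begin{enumerate}
\item $G_1$ is locally $O(2,n)$, $n\geq 3$, and up to finite covers $M=L\times AdS_{n+1}$, with $L$ Riemannian.
\item $G_1$ is locally $O(2,n)$, $n\geq 3$, or $SU(1,n)$, $n\geq 2$. The manifold $M$ is compact, and up to finite covers it is $Ein^d$ with the standard action.
\item $G_1$ is locally $O(1,n)$, $n\geq 3$, and $M=U\sqcup\partial U\sqcup V$, with $U\neq\emptyset$ and $V$ open.
\begin{itemize}
\item $U$ is doubly covered by $L\times dS_n$, with $L$ Riemannian, and $V=L'\times{\bf H}^n$, with $L'$ Lorentzian.
\item The orbits in $\partial U$ are fixed points, light cones and spheres $S^{n-1}$. The action is linearizable at fixed points. The light cones form a degenerate hypersurface with $U$ on one side and $V$ on the other. Near any point of a sphere, $M$ is $Ein^d$ with the standard action.
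\end{itemize}
\item $G_1$ is locally $O(1,n)$, $n\geq 3$, and acts properly outside a closed degenerate $n$-dimensional submanifold foliated by orbits $S^{n-1}$. Near any point of this submanifold, $M$ is $Ein^d$ with the diagonal action.
\end{enumerate}
\end{theorem}

All four cases occur. For an isometric action, (2), (4) and the spheres of (3) are excluded, and an invariant metric conformal to one of the products above is a warped product. Thus Theorem \ref{main} contains Theorem \ref{dmz}, which is not used in the proof. In case (3) we also obtain a normal form that is valid across $\partial U$.

\begin{theorem} \label{normal}
In case (3), there is a Lorentz manifold $(F,h)$ with a complete vector field $E$ satisfying $\nabla E=\mathrm{Id}$, and an open set $\Omega\subset M$ conformal to $(\R^{n-1}\times F,\ |dy|^2+h)$, whose translates cover all nonfixed points. On $\Omega$, the algebra $\g_1$ is spanned by the rotations of $\R^{n-1}$ and
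\begin{equation} \label{fields}
T_i=\partial_{y_i},\qquad D=\sum y_i\partial_{y_i}+E,\qquad S_i=2y_iD-\big(|y|^2+h(E,E)\big)\partial_{y_i}.
\end{equation}
A point $(y,z)$ lies in $U$, in $V$, in a light cone, or in a sphere, according as $E(z)$ is timelike, spacelike, isotropic and nonzero, or zero.
\end{theorem}

The next theorem decides when a conformal action is really an isometric one. It allows infinite center and local $SL_2(\R)$-factors.

\begin{theorem} \label{essential}
Let $G$ be a semisimple group acting conformally on a Lorentz manifold $M$ of dimension $d\geq 3$. Assume that the sum of the noncompact simple ideals of $\g$ is not isomorphic to $\slt$. Then the following are equivalent:
\begin{enumerate}
\item the action is essential;
\item some $\gamma\in G$ fixes a point $x$, and $D_x\gamma$ is not an isometry.
\end{enumerate}
When they hold, $\gamma$ and $x$ can be chosen so that $M$ is conformally flat near $x$. In particular, if the metric is real-analytic, then $M$ is conformally flat.
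\end{theorem}

Two examples show that the statement on flatness is optimal.

\begin{example}[The group $SL_2(\R)$ must be excluded]
Let $G=PSL_2(\R)$, with standard basis $X,H,Y$ and left Maurer--Cartan form $\theta^+X+\frac12\theta^0H+\theta^-Y$. For $d\geq 4$, let $M$ be the quotient of $G\times\R\times\R^{d-3}$ by the flow $(\gamma,z,y)\mapsto(\gamma e^{tH/2},e^{3t}z,e^ty)$. The tensor
$$g_c=2\theta^+(dz-3z\theta^0)+(\theta^-)^2+|dy-y\theta^0|^2+c\,y_1^4(\theta^+)^2$$
has the flow direction as kernel, and the flow multiplies it by $e^{2t}$. It therefore defines a $G$-invariant analytic conformal Lorentz structure on $M$. The element $e^H$ fixes the class of $(1,0,0)$ and is not isometric there, so the action is essential.

On the slice $\gamma=e^{uX}e^{vY}$ we have $\theta^+=du$, $\theta^0=2v\,du$ and $\theta^-=dv-v^2du$. Hence, up to terms of order three at the origin, the difference of the Weyl tensors of $g_c$ and $g_0$ is the Weyl tensor of $2\,du\,dz+dv^2+|dy|^2+cy_1^4du^2$. The latter is given by the trace-free Hessian of $cy_1^4$ in the variables $(v,y)$, which is $c$ times a nonzero quadratic expression. So at most one $g_c$ is conformally flat. By analyticity, the others have no conformally flat open subset.
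\end{example}

\begin{example}[Smooth metrics need not be conformally flat everywhere]
Take the standard action of $O^0(1,n)$ on the space of isotropic rays $(u,w)$ of $\R^{1,n}\oplus\R^{1,m}$, $m\geq 2$. The region where $u$ is past timelike is ${\bf H}^n\times dS_m$. Change the metric of $dS_m$ on a compact set $C$, making its curvature nonconstant. Outside this region, ${\bf H}^n\times C$ accumulates only on the sphere $\{u \text{ past isotropic},\ w=0\}$. Removing that sphere leaves a smooth invariant conformal structure which is not conformally flat. The future sphere remains, so the action is essential.
\end{example}

The hypotheses on $G$ in Theorem \ref{main} are needed already for isometric actions, by the examples in \cite{DMZ}. We do not decide whether (1) and (2) of Theorem \ref{essential} remain equivalent for $SL_2(\R)$.

\medskip
\emph{Notation and Terminology}: The manifold $(M,g)$ and the group $G$ are connected, and actions are smooth with discrete kernel. Auxiliary manifolds such as $L$, $L'$ and $F$ may be disconnected. Elements of $\g$ are viewed as vector fields, and $\g(x)$ is the subalgebra of those vanishing at $x$. A \emph{triple} $(X,H,Y)$ is nonzero and satisfies $[H,X]=2X$, $[H,Y]=-2Y$, $[X,Y]=H$. The eigenspaces of $\ad H$ are then denoted $\g_i$. Every nonzero nilpotent element is the first member of a triple. The Killing form is $B$.

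\section{Background: the Cartan connection and the model}

\subsection{The normal Cartan connection}
Put $\oo=\oo(2,d)$. Let $P\subset PO(2,d)$ be the stabilizer of an isotropic line $\R v$. The conformal class determines a principal $P$-bundle $\pi:\widehat M\to M$ and an $\oo$-valued Cartan connection $\omega$, both $G$-invariant \cite{CS}. The curvature is a $G$-invariant function $\kappa:\widehat M\to\Lambda^2(\oo/\p)^*\otimes\p$ with $\kappa_{bp}=p^{-1}\cdot\kappa_b$.

For $b$ above $x$, define an injective linear map $\iota=\iota_b:\g\to\oo$ by evaluating $\omega_b$ on the lifted fields. Let $\exp_b\xi$ be the image of $b$ under the time-one flow of $\omega^{-1}(\xi)$. We use the following standard facts; see \cite{CS} and \cite{FM}.
\begin{itemize}
\item[(C1)] $X(x)=0$ if and only if $\iota X\in\p$. In that case $X$ acts on $T_xM\cong\oo/\p$ as $\ad\iota X$, and $\iota X$ annihilates $\kappa_b$.
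\item[(C2)] $[\iota X,\iota Y]-\iota[X,Y]=\kappa_b(\iota X,\iota Y)$. This vanishes if $X(x)=0$.
\item[(C3)] If $X(x)=0$ and $p_t=e^{t\iota X}$, then $e^{tX}\exp_b\xi=\exp_b(\Ad(p_t)\xi)\,p_t$.
\item[(C4)] If $\kappa=0$ near $b$, then a neighborhood of $x$ is conformal to a neighborhood of $[v]$ in $Ein^d$, by a map carrying each $X$ to $\iota X$.
\end{itemize}
By (C2) and (C3), a semisimple subalgebra of $\g(x)$ is linearized by the restriction of $\pi\circ\exp_b$ to an invariant complement of $\p$. It acts faithfully and skew-symmetrically on $T_xM$.

\subsection{Subalgebras of $\oo(1,m)$ and $\oo(2,d)$}

\begin{theorem}[\cite{BZ}, \cite{DO}] \label{bz}
A subalgebra of $\oo(1,m)$ that preserves no isotropic line and annihilates no timelike vector is conjugate to $\oo(1,k)\oplus\mf c$, with $k\geq 2$ and $\mf c\subset\oo(m-k)$.
\end{theorem}

\begin{theorem}[\cite{DL}] \label{dl}
An irreducible simple subalgebra of $\oo(2,k)$, not isomorphic to $\slt$, is conjugate to $\oo(2,k)$ or $\mf{su}(1,k/2)$.
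\end{theorem}

\begin{corollary} \label{embeddings}
Let $\g\not\cong\slt$ be noncompact and simple. Every embedding of $\g$ in $\oo(2,d)$ is a standard one of $\oo(1,n)$, $\oo(2,n)$ or $\mf{su}(1,n)$, or the diagonal one of $\oo(1,n)$.
\end{corollary}

\begin{proof}
Totally isotropic submodules have dimension at most $2$, so they are trivial. Hence $\R^{2,d}$ is the orthogonal sum of a trivial module and of indefinite irreducible ones. There is one of the latter, or there are two, both Lorentzian. Apply the two theorems, recalling that all automorphisms of $\oo(1,n)$ come from $O(1,n)$.
\end{proof}

\section{Nilpotent elements in the isotropy subalgebra}

The Gauss map assigns to $x$ the form $q_x(X,Y)=g_x(X(x),Y(x))$ on $\g$. If $(\gamma^*g)_x=\lambda g_x$, then
\begin{equation} \label{gauss}
q_{\gamma x}(\Ad\gamma\,X,\Ad\gamma\,Y)=\lambda\,q_x(X,Y).
\end{equation}
Let $\tau(x)$ be the trace of $q_x$ with respect to $B$. Where $\tau\neq0$, the tensor $g/\tau$ depends only on the conformal class and is $G$-invariant.

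Recall that $\slt$ is the only simple Lie algebra with a subalgebra of codimension one. The first lemma is Kowalsky's argument, adapted to conformal maps as in \cite{AS} and \cite{BN}.

\begin{lemma} \label{kow}
Suppose $G$ has finite center and no local $SL_2(\R)$-factor, and acts nonproperly on an invariant open set. Then a nonzero nilpotent element of some simple ideal of $\g$ vanishes at a point of this set.
\end{lemma}

\begin{proof}
By the $KAK$ decomposition, there are $H_k\to\infty$ in a Cartan subspace, and $x_k\to x$, with $y_k=e^{H_k}x_k\to y$. Pass to a subsequence, and exchange $x$ and $y$ if necessary, so that the conformal factors $\lambda_k$ of $e^{H_k}$ at $x_k$ are at least $1$. We may also assume that the $H_k$ lie in the closed positive chamber and that $\alpha(H_k)\to\infty$ for a simple root $\alpha$.

Let $\mf u$ be the sum of the root spaces $\g_{-\beta}$, over the positive roots $\beta$ involving $\alpha$. For $X\in\g_{-\beta}$ and $Y\in\g_{-\beta'}$ in $\mf u$, equation (\ref{gauss}) gives
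$$q_{x_k}(X,Y)=\lambda_k^{-1}e^{-(\beta+\beta')(H_k)}q_{y_k}(X,Y)\to0.$$
So the values of $\mf u$ at $x$ span at most a line. But $\mf u$ is the nilradical of a proper parabolic subalgebra of a simple ideal, so $\dim\mf u\geq2$.
\end{proof}

\begin{lemma} \label{unstable}
If a semisimple group acts essentially, then there is a point $x$ such that $\tau(x)=0$ and some parabolic subalgebra is totally isotropic for $q_x$.
\end{lemma}

\begin{proof}
Let $f_1,\dots,f_r$ be nonconstant homogeneous generators of the invariant polynomials on $S^2\g^*$. Let $f$ be a sum of even powers of all the $f_i$, homogeneous of degree $N$. If $f(q_x)>0$ everywhere, then $f(q_x)^{-1/N}g_x$ is an invariant metric. So all $f_i$ vanish at some $q_x$, and in particular $\tau(x)=0$. By the Hilbert--Mumford criterion over $\R$ \cite{Ke}, there is an $\R$-split $H$ with $e^{tH}\cdot q_x\to0$ as $t\to+\infty$. The sum of the nonpositive eigenspaces of $\ad H$ is then totally isotropic.
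\end{proof}

\section{Properties of points with nilpotent isotropy}

\subsection{A criterion for conformal flatness}

\begin{lemma} \label{flat}
Let $(X,H,Y)$ be a triple with $X(x)=H(x)=0$ and $Y(x)\neq0$. Then $M$ is conformally flat near $x$, and $D_xe^H$ is not an isometry. Moreover, $\iota H\,v=jv$ with $j>0$.
\end{lemma}

\begin{proof}
By (C2), $\iota$ maps the triple to a triple, spanning a subalgebra $\mf l\subset\oo$. The tensor $\kappa_b\in\Lambda^2\oo^*\otimes\oo$ is annihilated by $\iota X$ and $\iota H$, hence by $\mf l$. So the Killing-orthogonal of $\{\xi:\kappa_b(\xi,\cdot)=0\}$ is an $\mf l$-invariant subspace of $\p^\perp=v\wedge v^\perp$. If $\kappa_b\neq0$, this subspace has dimension at least $2$, and $\R v$ is the intersection of the planes of its nonzero bivectors. Then $\mf l\subset\p$, contradicting $Y(x)\neq0$. Thus $\kappa_b=0$.

The vector $v$ is a highest weight vector for $\mf l$, of weight $j>0$. Let $\pm j,\pm j',0,\dots,0$ be the eigenvalues of $\iota H$ on $\R^{2,d}$, with $j'\geq0$. If $j'>j$, then $(j,j')=(1,2)$, because there are only two positive weights. The $2$-dimensional module would then occur exactly once in an orthogonal representation, which is impossible. So $j'\leq j$. The eigenvalues on $\oo/\p$ are
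$$-j+j',\ -j,\ \dots,\ -j,\ -j-j',$$
and in particular $D_xe^H$ is not an isometry.

If $j'<j$, put $\xi_0=0$. If $j'=j$, the isotypic component of $v$ is $\R^2\otimes\R^2$ or $\R^{1,2}\otimes\R^{0,2}$. The centralizer of $\mf l$ acts on the second factor by $\slt$ or $\oo(2)$, so it contains some $\xi_0\notin\p$. By (C3), $X$ and $H$ vanish along the curve $\pi\exp_b(s\xi_0)$. By the first paragraph, $\kappa=0$ at $\exp_b(s\xi_0)$ for small $s$.

Choose a complement of $\p$ spanned by $\xi_0$ and by eigenvectors with negative eigenvalues. For small $\xi$ in it, and $p_t=e^{t\iota H}$, (C3) gives
$$\kappa(\exp_b\xi)=p_t^{-1}\cdot\kappa(\exp_b(\Ad(p_t)\xi)).$$
As $t\to+\infty$, the vector $\Ad(p_t)\xi$ tends to some $s\xi_0$. The weights of $\Lambda^2(\oo/\p)^*\otimes\p$ are at least $(2j-j')-j'\geq0$, so $p_t^{-1}$ stays bounded there. Hence $\kappa(\exp_b\xi)=0$.
\end{proof}

\subsection{The possible stabilizers}
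We write $\m+\mf a+\n$ for a minimal parabolic subalgebra. In $\oo(1,n)$, we have $\m=\oo(n-1)$ and $\n=\R^{n-1}$.

\begin{lemma} \label{cone}
Let $\g=\oo(1,n)$, $n\geq3$. Suppose $\g(x)$ contains $\n$ and has codimension one in $\m+\mf a+\n$. Then $\g(x)=\m+\n$, and the $\m$-module $T_xM$ is the sum of $\R^{n-1}$ and a trivial module.
\end{lemma}

\begin{proof}
Take a triple with $X\in\n$ and $H\in\mf a$, so that $\g=\g_{-2}+\g_0+\g_2$. Since $\kappa_b$ is alternating, (C2) shows that $\iota$ is a homomorphism on $\g_0+\g_2$. Also $\iota H=[\iota X,\iota Y]$. By Morozov's lemma, $\iota X$ and $\iota H$ are the first two members of a triple, which grades $\oo$. Define $\psi:\g\to\oo$ on $\g_i$ as $\iota$ followed by the projection to $\oo_i$. It agrees with $\iota$ on $\g_0+\g_2$.

The defect $\delta(Z,Z')=[\psi Z,\psi Z']-\psi[Z,Z']$ respects degrees and vanishes on $\Lambda^2(\g_0+\g_2)$. Taking homogeneous parts in (C2), it also vanishes for $Z\in\g_2$. Hence its values span a subspace of $\oo_{<0}$, which is $\ad\psi X$-invariant by the Jacobi identity. As $\ad\psi X$ is nilpotent and is injective on $\oo_{<0}$, we get $\delta=0$.

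So $\psi$ is the standard or the diagonal embedding. In both, a vector annihilated by $\n$, such as $v$, is annihilated by $\m$. Hence $\g(x)=\m+\n$. In the diagonal embedding, an isotropic vector annihilated by $\n$ is an eigenvector of $\mf a$, whereas $H(x)\neq0$. Thus $\psi$ is standard, and the $\m$-module $T_xM\cong v^\perp/\R v$ is as claimed.
\end{proof}

\begin{proposition} \label{types}
Let $\g\not\cong\slt$ be simple, and suppose $\g(x)$ contains a nonzero nilpotent element. Then $x$ is of one of the following types.
\begin{itemize}
\item \emph{Fixed:} $\g(x)=\g=\oo(1,n)$, acting on $T_xM$ as $\R^{1,n}$ plus a trivial module.
\item \emph{De Sitter or anti-de Sitter:} $(\g,\g(x))$ is $(\oo(1,n),\oo(1,n-1))$ or $(\oo(2,n),\oo(1,n))$.
\item \emph{Conical:} $x$ is as in Lemma \ref{cone}.
\item \emph{Einstein:} $x$ is as in Lemma \ref{flat}. Near $x$, the manifold is equivariantly conformal to $Ein^d$ near $[v]$, for an embedding listed in Corollary \ref{embeddings}, and $v$ lies in the sum of the nontrivial irreducible submodules.
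\end{itemize}
\end{proposition}

\begin{proof}
Put $\h=\g(x)$ and $W=\g/\h\subset T_xM$. If $\h=\g$, apply Theorem \ref{bz}. If some triple satisfies the hypothesis of Lemma \ref{flat}, then $x$ is of Einstein type by (C4). So assume that $\h\neq\g$, whence $\dim W\geq2$, and that
\begin{equation} \label{standing}
\text{for every triple, $X,H\in\h$ implies $Y\in\h$.}
\end{equation}
For any triple, simplicity gives $\g_0=\sum_{i>0}[\g_i,\g_{-i}]$.

A nonzero nilpotent $X\in\h$ induces an infinitesimally conformal nilpotent operator $\bar X$ on $W$, which is therefore skew-symmetric. It is nonzero. Otherwise $H=[X,Y]\in\h$, the whole triple lies in $\h$ and acts trivially on $W$, and $\h$ contains all $\g_i$ with $i\neq0$, which generate $\g$. Consequently $W$ is degenerate or Lorentzian. In both cases there is a unique isotropic line $\ell\subset W$, the \emph{axis} of $X$, with
$$\bar XW\subset\ell^\perp,\qquad \bar X\ell^\perp\subset\ell,\qquad \bar X\ell=0,\qquad \ker\bar X^2=\ell^\perp,$$
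orthogonals being taken in $W$.

\emph{Case 1: two axes differ.} Then $W$ is Lorentzian. Define $\h_{-1}=\g$, $\h_0=\h$ and $\h_{i+1}=\{Z\in\h_i:[Z,\g]\subset\h_i\}$ for $i\geq 0$. This sequence ends at an ideal, hence at $0$, and $[\h_1,\h_i]\subset\h_{i+1}$. So the kernel $\h_1$ of the action on $W$ consists of nilpotent elements, and is zero.

By Theorem \ref{bz}, $\h$ has an ideal $\mf l=\oo(1,k)$, $k\geq2$, and $\g=\mf l\oplus\R^{1,k}\oplus\mf c$ as an $\mf l$-module, with $\mf c$ trivial. Since $\Lambda^2\R^{1,k}\cong\mf l$ has no trivial summand, $\mf l\oplus\R^{1,k}$ is an ideal of $\g$. So $\mf c=0$ and $\h=\mf l$. If $k=2$, then $\dim\g=6$, so $\g=\mf{sl}_2({\bf C})=\oo(1,3)$, with $\h$ a real form. If $k\geq3$, then $[\R^{1,k},\R^{1,k}]\subset\mf l$. The restrictions of $B$ to $\mf l$ and $\R^{1,k}$ are nonzero multiples of the usual forms. By invariance of $B$, this bracket is a nonzero multiple of the usual one. We obtain a de Sitter or anti-de Sitter pair.

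\emph{Case 2: all axes equal $\ell$.} Let $\s\subset\s'$ be the preimages in $\g$ of $\ell$ and $\ell^\perp$. As $\ell$ is $\h$-invariant, $\s$ is a subalgebra, in which $\h$ has codimension one. Take any triple with $X\in\h$. We make three observations.

(a) \emph{$Y\in\s'$, $H\in\s$, and $\g_{>0}\subset\s$.} The first two follow from $(\ad X)^2Y\in\h$. The form $q_x$ is annihilated by $X$, so it is a sum of highest weight vectors of $S^2\g^*$, and $q_x(\g_i,\g_j)=0$ for $i+j>0$. Thus the image of $\g_{>0}\subset[X,\g]$ is an isotropic subspace of $\ell^\perp$.

(b) \emph{$H\notin\h$.} Otherwise $Y\in\h$ by (\ref{standing}). Then $\bar X$ and $\bar Y$, having the same axis, would generate a nonzero nilpotent quotient of $\slt$.

(c) \emph{$\g_{>0}\subset\h$.} Otherwise $\h$ contains an element of $H+\g_{>0}$, which can be written $H'=\Ad(u)H$ with $u\in\exp\g_{>0}$. The component of $X$ of weight $2$ for $\ad H'$ is $\Ad(u)X$, and it lies in $\h$. This contradicts (b) for the conjugate triple.

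Choose a Cartan subspace containing $H$. Each root vector in $\g_{<0}$ is the third member of a triple whose first member lies in $\g_{>0}\subset\h$. So $\g_{<0}\subset\s'$ by (a). It follows that $[\g_{>0},\g_{<0}]\subset\s$, and hence $\g_{\geq0}\subset\s$. A copy of $\slt$ in $\s$ would meet $\h$ in dimension at least $2$, contradicting (b). Therefore $\s=\g_{\geq0}$ is a minimal parabolic subalgebra, with nilradical $\n=\g_{>0}$. From $[\n,\g]\subset\s$ we get $B([\n,\n],\g)=0$. So $\n$ is abelian, $\g=\oo(1,n)$, and Lemma \ref{cone} applies.
\end{proof}

\subsection{Products near nondegenerate orbits}
The following is a conformal version of the last lemma of \cite{DMZ}.

\begin{lemma} \label{product}
Let $(\g,\s)$ be $(\oo(2,n),\oo(1,n))$, $(\oo(1,n),\oo(1,n-1))$ or $(\oo(1,n),\oo(n))$, with $n\geq3$. Let $M'$ be the set of $x$ such that $\g(x)$ is conjugate to $\s$ and acts trivially on $T_x(Gx)^\perp$; for the first two pairs the latter condition is automatic. Let $S$ be the connected subgroup with Lie algebra $\s$. Then $M'$ is open, $L=\{x\in M':\g(x)=\s\}$ is a submanifold, and $L\times G/S\to M'$ is a covering with group $N_G(S)/S$, conformal for a product metric.
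\end{lemma}

\begin{proof}
The module $\g/\s$ is absolutely irreducible, so the orbit metric is a nonzero multiple of the one given by $B$, and $\tau\neq0$. For the first two pairs the normal space is spacelike, so the noncompact simple algebra $\s$ acts trivially on it.

Linearize $\s$ at $x\in L$. Its zero set is a submanifold tangent to the normal space. Nearby zeros have isotropy algebra exactly $\s$, with the same representation. So $(l,\gamma S)\mapsto\gamma l$ is a local diffeomorphism onto $M'$, and its fibers are the orbits of $N_G(S)/S$. For the invariant metric $g/|\tau|$, the factors are orthogonal and all orbits have the same scale.
\end{proof}

\section{Nonproper semisimple actions: Proof of Theorem \ref{main}}

\emph{Reduction of the proof.} By Lemma \ref{kow}, some simple factor has a noncompact stabilizer, so it acts nonproperly. Replace $G$ by any simple factor acting nonproperly. Let $\Sigma$ be the closed set of points whose isotropy algebra contains a nonzero nilpotent element. By Lemma \ref{kow}, $\Sigma$ is nonempty and $G$ acts properly on $M\setminus\Sigma$. By Proposition \ref{types}, $\g$ is $\oo(1,n)$, $\oo(2,n)$ or $\mf{su}(1,n)$. The first is treated in Section \ref{rankone}.

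Suppose $\g$ is one of the other two. If no point is of Einstein type, then $\Sigma$ consists of anti-de Sitter points. By Lemma \ref{product} and connectedness, $M=M'$ for a single conjugacy class of $\s$. The group $N_G(S)/S$ is finite because the center of $G$ is, and we obtain (1). Otherwise (2) follows from the next proposition.

\begin{proposition}
Let $\g$ be $\oo(2,n)$, $n\geq3$, or $\mf{su}(1,n)$, $n\geq2$, and suppose there is a point of Einstein type. Then $\widetilde M$ is equivariantly conformal to the universal cover of $Ein^d$. If $G$ has finite center, then $M$ and $Ein^d$ have a common finite cover.
\end{proposition}

\begin{proof}
Write $\R^{2,d}=\R^{2,k}\oplus\R^{d-k}$, with $k=n$ or $2n$, so $k\geq3$. The universal cover $\widetilde G$ acts on the universal cover $\mathcal E=\R\times S^{d-1}$ of $Ein^d$. One orbit is $O=\R\times S^{k-1}$. Since $\widetilde G$ is transitive on $\{\langle u,u\rangle=-1\}\subset\R^{2,k}$, every other orbit is the product of $\R$ with an open $k$-dimensional hemisphere bounded by $S^{k-1}$. All orbits are simply connected, so all stabilizers are connected.

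We have a $\g$-equivariant conformal map $f$ from a ball around some $o\in O$ to $M$. Let $\widetilde K\subset\widetilde G$ be the connected subgroup corresponding to $SO(2)\times SO(n)$ or $S(U(1)\times U(n))$. It preserves the Riemannian product metric of $\mathcal E$ and is transitive on $O$, with connected stabilizer. So the formula $f(\gamma y)=\gamma f(y)$, for $\gamma\in\widetilde K$ and $y$ in a small normal disc at $o$, defines a map on a tube $T$ around $O$. It agrees with the original map near the disc. Hence it is conformal and $\g$-equivariant throughout $T$.

Each orbit meets $T$ in a nonempty connected set. So for $y\in\mathcal E$, the set $\{\gamma\in\widetilde G:\gamma y\in T\}$ is nonempty and connected. The point $\gamma^{-1}f(\gamma y)$ is locally constant on this set, hence constant. This extends $f$ to an equivariant conformal local diffeomorphism $\mathcal E\to M$.

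Lift it to $\tilde f:\mathcal E\to\widetilde M$. On the Cartan bundles, $\tilde f$ is a local isometry for the Riemannian metrics defined by $\omega$, and its source is complete. So $\tilde f$ is onto, and $M$ is conformally flat. The composition of $\tilde f$ with the developing map $\widetilde M\to\mathcal E$ is an automorphism, by Liouville's theorem. Thus $\tilde f$ is a diffeomorphism.

Finally, the translation by $2\pi$ of $\R\times S^{d-1}$ is induced by a central element of $\widetilde G$. If $G$ has finite center, $f$ therefore factors through $(\R/2\pi N\Z)\times S^{d-1}$ for some $N$.
\end{proof}

\section{Full description for $O(1,n)$: Proof of Theorem \ref{normal}} \label{rankone}

Let $\g=\oo(1,n)$, $n\geq3$, and $\Sigma\neq\emptyset$. The center of $G$ is automatically finite. Write $\R^{1,n}=\Pi\oplus\R^{n-1}$, with $\Pi$ a Lorentz plane, so that
$$\g=\Lambda^2\R^{1,n}=\mf a\oplus(\Pi\wedge\R^{n-1})\oplus\m.$$
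Let $\Phi$ be the set of zeros $x$ of $\m$ at which $T_xM$ is the sum of $\R^{n-1}$ and a trivial module. It is a union of components of the fixed set of a compact group. Hence it is a closed submanifold, of Lorentz type, with spacelike normal spaces $\R^{n-1}$. Every orbit of fixed, de Sitter, conical or standard Einstein type meets $\Phi$. Orbits of diagonal Einstein type do not, since there $\R^{n-1}$ occurs twice.

Suppose first that $\Phi=\emptyset$. Then every point of $\Sigma$ is of diagonal Einstein type. In the model, let a nonzero nilpotent element annihilate an isotropic vector $(u_1,u_2,w)$. Its kernel in $\R^{1,n}$ is positive semidefinite, so $w=0$ and $u_1,u_2$ lie on one isotropic line. These points form a degenerate $n$-dimensional submanifold foliated by spherical orbits. This is case (4) of Theorem \ref{main}.

From now on $\Phi\neq\emptyset$. We prove that (3) and Theorem \ref{normal} hold.

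\subsection{A global section}

\begin{fact} \label{contains}
If $x\in\Phi$ is not fixed, then $\g(x)\cap(\Pi\wedge\R^{n-1})=u\wedge\R^{n-1}$ for some nonzero $u\in\Pi$.
\end{fact}

\begin{proof}
Evaluation at $x$ maps $\Pi\wedge\R^{n-1}$ equivariantly into the normal space of $\Phi$. It is nonzero, because this subspace generates $\g$. So its kernel $\mf w$ is a submodule of dimension $n-1$. For $n\geq4$, Schur's lemma concludes.

For $n=3$, the kernel is spanned by elements $u\wedge e_1+u'\wedge e_2$ and $u\wedge e_2-u'\wedge e_1$, whose bracket is $\pm2u\wedge u'$ modulo $\m$. If $u\wedge u'=0$ we are done. Otherwise $\mf a\subset\g(x)$, so $\mf w$ is an eigenspace of $\ad\mf a$, which also has the required form.
\end{proof}

The algebra $\m+u\wedge\R^{n-1}$ is $\oo(n)$, $\oo(1,n-1)$ or $\m+\n$, according as $u$ is spacelike, timelike or isotropic. The first two are maximal subalgebras. If $x\in\Phi$ and $\g(x)\cong\oo(n)$, then $T_x(Gx)=\R^n$ already contains the nontrivial $\m$-module. So $\m$ acts trivially on the normal space of the orbit, and so does the ideal it generates in $\oo(n)$, which is all of $\oo(n)$.

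\begin{fact}
Let $K$ be a maximal compact subgroup with $\mf k=\m+e\wedge\R^{n-1}$, where $e\in\Pi$ is spacelike. Then $M=K\Phi$.
\end{fact}

\begin{proof}
The set $K\Phi$ is closed, so it suffices to show that it is a neighborhood of each $x\in\Phi$. If $K$ does not fix $x$, then $e\wedge\R^{n-1}$ maps onto the normal space of $\Phi$, and $K\times\Phi\to M$ is a submersion at $(1,x)$. If $K$ fixes $x$, then $\g(x)$ is $\mf k$ or $\g$. In both cases the $K$-module $T_xM$ is the sum of $\R^n$ and a trivial module, and we conclude by linearizing $K$.
\end{proof}

Let $U$ and $V$ be the sets of points with isotropy algebra conjugate to $\oo(1,n-1)$ and $\oo(n)$. Lemma \ref{product} shows that they are open and have the form stated in (3), since $N_G(S)/S$ has order $2$ and $1$ respectively.

\subsection{The normal form}
Complete $\m$ by fields $T_i,D,S_i$ of $\g$ having the same brackets as the conformal fields $\partial_i$, $\sum y_j\partial_j$, $2y_i\sum y_j\partial_j-|y|^2\partial_i$ of $\R^{n-1}$. Let $F\subset\Phi$ be the open set where the $T_i$ do not vanish. A Weyl element exchanges the span of the $T_i$ with that of the $S_i$, so every nonfixed orbit meets $F$. By Fact \ref{contains}, $S_i=-\rho T_i$ along $F$, for a smooth function $\rho$. The flow of $D$ preserves $F$. Let $E$ be the restriction of $D$ to $F$; it is complete.

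Along $F$, the $T_i$ are an orthogonal basis of the normal space and have equal lengths, by $\m$-equivariance. So $(y,z)\mapsto\exp(\sum y_iT_i)z$ is a local diffeomorphism from $\R^{n-1}\times F$ onto an open set $\Omega$. It is injective, because a point fixed by the rotations about two different centers is a zero of a nonzero translation field. Normalize $g$ on $\Omega$ by $g(T_1,T_1)=1$. The translations are then isometries, so $g=|dy|^2+h$ for a Lorentz metric $h$ on $F$.

A field on $\Omega$ is determined by its brackets with the $T_i$ and its values along $F$. So $\m$ acts by rotations, and (\ref{fields}) holds with $\rho$ in place of $h(E,E)$. From $[D,T_1]=-T_1$ we get $\mathcal L_Dg=2g$, hence $\mathcal L_Eh=2h$. A direct computation now gives
$$\mathcal L_{S_i}g=4y_i\,g+2\,dy_i\cdot\big(2h(E,\cdot)-d\rho\big).$$
As $S_i$ is conformal, $E=\frac12\nabla\rho$. So $\nabla E$ is symmetric, and equals $\mathrm{Id}$. The relation $[D,S_i]=S_i$ gives $E\rho=2\rho$, that is, $\rho=h(E,E)$.

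The algebra spanned by $\m$ and the $S_i+\rho T_i$ is $\oo(n)$ for $\rho>0$ and $\oo(1,n-1)$ for $\rho<0$. For $\rho=0$, the orbit is a light cone if $E\neq0$. It is a sphere, of standard Einstein type, if $E=0$. Along the light cones $\nabla\rho$ is nonzero and isotropic, so they form a degenerate hypersurface separating $U$ from $V$. At a zero of $E$ the Hessian of $\rho$ is $2h$, so the spheres lie in $\partial U$. The fixed points do too, by linearization. Thus $M=U\sqcup\partial U\sqcup V$, and $U\neq\emptyset$ because $\Sigma\neq\emptyset$. This completes the proofs of Theorems \ref{main} and \ref{normal}. \qed

\medskip
Since $B(D,D)=2(n-1)$ and $B(T_i,S_i)=-4(n-1)$, the metric $|dy|^2+h$ has
\begin{equation} \label{tau}
\tau=\frac{n}{2(n-1)}\,\rho.
\end{equation}

\section{Dynamics of the homothetic flow}

In this section $(F,h)$ is any Lorentz manifold with a complete field $E$ such that $\nabla E=\mathrm{Id}$. Its flow satisfies $\varphi_t^*h=e^{2t}h$. Put $\rho=h(E,E)$ and
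$$\Exp_z(v)=\exp_z(v-E(z)).$$
Nearby tangent spaces are identified by means of charts.

\begin{fact} \label{exp}
Suppose $\Exp_zv$ is defined. Then $\rho(\Exp_zv)=h(v,v)$ and $\Exp_z(e^tv)=\varphi_t\Exp_zv$. The map $(a,b)\mapsto\Exp_z(aE+bv)$ is defined for $a,b\geq0$ not both zero, and sends segments to geodesics.
\end{fact}

\begin{proof}
Along $c(s)=\exp_z(s(v-E))$, the field $E$ is the parallel transport of $(1-s)E(z)+sv$. This gives the first formula. The surface $\sigma(\lambda,s)=\varphi_{\log\lambda}c(s)$ satisfies $\nabla_\lambda\sigma_\lambda=0$, $\nabla_s\sigma_s=0$ and $\nabla_s\sigma_\lambda=\sigma_s/\lambda$. These equations say that its Hessian vanishes in the coordinates $(a,b)=\lambda(1-s,s)$. The other claims follow.
\end{proof}

Let $E(z')$ be isotropic and nonzero. Near $z'$, fix a field of spacelike hyperplanes transverse to $E$. Let $z''$ be near $z'$, and let $A:T_zF\to T_{z''}F$ be a similarity of ratio $e^t$ sending $E$ to $E$. Write
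$$Av=\alpha(v)E+\beta(v),$$
with $\beta(v)$ in the chosen hyperplane. Then $\alpha(E)=1$, and the covector $\alpha$ is timelike because its kernel is spacelike. If $\alpha(v)>0$, then
\begin{align}
\left|\frac{\beta(v)}{\alpha(v)}\right|^2&=e^{2t}\,h\left(\frac v{\alpha(v)}-E,\ \frac v{\alpha(v)}-E\right), \label{estimate}\\
\Exp_{z''}(Av)&=\varphi_{\log\alpha(v)}\exp_{z''}\frac{\beta(v)}{\alpha(v)}. \label{slide}
\end{align}
By Fact \ref{exp}, each side of (\ref{slide}) is defined when the other is.

\subsection{Nonproper flows}

\begin{proposition} \label{closing}
If the flow is not proper, then $\varphi_T$ has a fixed point for some $T>0$. The metric $h$ is flat near any such point.
\end{proposition}

\begin{proof}
Suppose there is neither a zero nor a periodic orbit. By nonproperness there are $z_k\to z$ and $t_k\to+\infty$ with $z_k'=\varphi_{-t_k}z_k\to z'$. Then $\rho(z')=0$. Let $\alpha_k,\beta_k$ be associated with $D_{z_k}\varphi_{-t_k}$. The Euclidean norms $\|\alpha_k\|$ are bounded below. After extraction, $\alpha_k/\|\alpha_k\|$ tends to a causal covector $\alpha\neq0$, with $\alpha(E(z))\geq0$. By (\ref{estimate}) and (\ref{slide}), locally uniformly on $\{\alpha>0\}$, the point $\Exp_{z_k}v$ is defined for large $k$ and
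\begin{equation} \label{attract}
\varphi_{-T_k(v)}\Exp_{z_k}v\to z',\qquad\text{where } T_k(v)=t_k+\log\alpha_k(v)\to+\infty.
\end{equation}
Choose $v$ near $E(z)$ with $\alpha(v)>0$. Then $\Exp_zv=\Exp_{z_k}v_k$ with $v_k\to v$, so the backward orbit of this point accumulates at $z'$. We may therefore start again with a constant sequence $z_k=z$.

Write $z'=\Exp_{z_k'}v_k'$ with $v_k'\to E(z')$, and put $v_k=D\varphi_{t_k}v_k'\in T_zF$. Then $z'=\Exp_z(e^{-t_k}v_k)$, and for large $k$ the map $\Exp_z$ is a local diffeomorphism at $e^{-t_k}v_k$. The $v_k$ are isotropic and $\alpha_k(v_k)\to1$. So for large $k$ they lie in the half of the isotropic cone on which $\alpha\geq0$. On this half, $\alpha$ vanishes along at most one ray.

Suppose $\alpha(v_m)>0$ for some large $m$. Then (\ref{attract}) provides continuous functions $T_k\to+\infty$ near $z'$ such that $\varphi_{-T_k(p)}p\to z'$ uniformly. Projecting along a flow box, we get a continuous return map from a closed transversal disc at $z'$ into itself. Brouwer's theorem gives a periodic orbit, a contradiction.

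So $v_k=c_kv$ for large $k$, with $v$ fixed and $c_k>0$. As $z'$ is not periodic, $e^{-t_k}c_k$ is a constant $c$. The geodesic
$$s\mapsto\Exp_z\big((1-s)e^{-t_k}E+scv\big),\qquad 0\leq s\leq1,$$
starts at $z_k'$ with velocity $v_k'-E\to0$. It therefore tends to the constant $z'$. But for $s>0$ it tends to $\Exp_z(scv)=\varphi_{\log s}z'$. Hence $E(z')=0$, again a contradiction.

Now let $\varphi_{-T}z=z$. The map $\varphi_{-T}$ is linear in normal coordinates at $z$. The covariant curvature tensor satisfies $R=e^{2kT}\varphi_{-kT}^*R$. It is annihilated by $E$, because $\nabla E=\mathrm{Id}$.

If $E(z)=0$, then $D_z\varphi_{-T}=e^{-T}\mathrm{Id}$, so $R=O(e^{-2kT})$ near $z$. Otherwise $E(z)$ is isotropic and fixed by $D_z\varphi_{-T}$, whose other eigenvalues then have moduli $e^{-T}$ and $e^{-2T}$. So for $p$ near $z$, the points $\varphi_{-kT}p$ stay near $z$ and $D_p\varphi_{-kT}=\alpha_kE+\beta_k$ is bounded. Since $|\beta_k(v)|^2=e^{-2kT}h(v-\alpha_k(v)E,v-\alpha_k(v)E)$, we have $\beta_k=O(e^{-kT})$. Thus $R_p=e^{2kT}\beta_k^*R=O(e^{-2kT})$. In both cases $R=0$ near $z$.
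\end{proof}

\subsection{Proper flows}
Call a function \emph{homogeneous} if $f\circ\varphi_t=e^{-2t}f$.

\begin{proposition} \label{gauge}
Suppose the flow is proper. Let $J$ be an isometric involution of $C=\{\rho<0\}$ commuting with it. Then there is a smooth positive homogeneous function on $F$ whose restriction to $C$ is $J$-invariant.
\end{proposition}

\begin{proof}
The orbit space $Q$ is a Hausdorff manifold, and $F\to Q$ is a principal $\R$-bundle. We first prove a claim: \emph{if $z_k\in C$ tends to $z\in\partial C$, and $Jz_k$ converges in $Q$, then $J$ extends smoothly to a neighborhood of $z$.}

Write $z_k'=\varphi_{t_k}Jz_k\to z'$. Then $z'\notin C$, for otherwise $z_k$ would converge in $Q$ to the class of $Jz'$. So $E(z)$ and $E(z')$ are isotropic and nonzero. Let $A_k=D_{z_k}(\varphi_{t_k}J)$. Take a small timelike $\xi$ with the time orientation of $E(z)$. Put $v_k=E(z_k)+\xi$, with timelike limit $v$, and write $A_kv_k=a_kE+b_k$ in the splitting near $z'$. Then $a_k\geq1$. As $v_k$ and $E(z_k)$ are timelike, (\ref{estimate}) gives
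$$|b_k/a_k|^2\leq \mathrm{const}\cdot e^{2t_k}/a_k.$$
The geodesic from $z_k$ to $\Exp_{z_k}v_k$ stays in $C$. By (\ref{slide}), $J\Exp_{z_k}v_k$ is on the orbit of $\exp_{z_k'}(b_k/a_k)$. Its limit $J\Exp_zv\in C$ is not on the orbit of $z'$, so $|b_k/a_k|$ is bounded below for large $k$. Therefore $1\leq a_k\leq\mathrm{const}\cdot e^{2t_k}$.

It follows that $t_k$ is bounded below. Exchanging $z$ and $z'$, it is also bounded above. Hence $a_k$ and $b_k$ are bounded. Since $v$ is timelike, $A_k$ is bounded, and we may assume $A_k\to A$ and $t_k\to t$. Let $\zeta$ be small with $\exp_z\zeta\in C$. For large $k$, the geodesic from $z_k$ with velocity $\zeta$ stays in $C$, by Fact \ref{exp}. Passing to the limit gives $\varphi_tJ\exp_z\zeta=\exp_{z'}A\zeta$, which proves the claim.

Let $f_0\geq0$ be smooth and homogeneous, with compact support modulo the flow. Near a point of $\partial C$, either $f_0\circ J$ vanishes or the claim applies. So $f_0\circ J$ has smooth nonnegative extensions near every point of $F$, which we make homogeneous using local sections. A partition of unity on $Q$ gives a global extension $f_0'$ with these properties. The function $f_0+f_0'$ is $J$-invariant on $C$ and is at least $f_0$. Take countably many such functions with no common zero, and add them with coefficients small enough for $C^\infty$ convergence on compact sets.
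\end{proof}

\section{Essential actions: Proof of Theorem \ref{essential}}

Clearly (2) implies (1). Assume (1). We must find $\gamma$ and $x$ as in (2), with $M$ conformally flat near $x$. The last assertion of the theorem then follows from analyticity of the Weyl or Cotton tensor. By averaging over the compact factors, we may assume that $G$ has none. Let $x$ be given by Lemma \ref{unstable}.

\subsection{Several simple factors}
Suppose $\g$ is not simple. Choose triples $(X_i,H_i,Y_i)$, $i=1,2$, in two different simple ideals, with $\mf b_i=\R X_i+\R H_i$ inside the totally isotropic parabolic subalgebra. The values at $x$ of $\mf b_1+\mf b_2$ lie in an isotropic line $\ell$. We show that Lemma \ref{flat} applies to one of the triples or to their sum.

Suppose one $\mf b_i$, say $\mf b_1$, vanishes at $x$. If $Y_1(x)\neq0$ we are done. Otherwise the first triple acts on $T_xM$ as $\oo(1,2)$, whose invariant vectors form a spacelike subspace. The values of $\mf b_2$ are invariant and isotropic, hence zero. Moreover $Y_2(x)\neq0$, since $\oo(1,d-1)$ has real rank one. So the second triple will do.

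Suppose instead that both $\mf b_i$ map onto $\ell$. Then $\g(x)\cap(\mf b_1+\mf b_2)$ projects onto each $\mf b_i$. So the line $\g(x)\cap\mf b_i$ is an ideal of $\mf b_i$, and equals $\R X_i$. Hence $H=H_1+cH_2\in\g(x)$ for some $c\neq0$. Each $X_i$ is a commutator in $\g(x)$, so it acts skew-symmetrically on $T_xM$. It sends $Y_i(x)$ to $H_i(x)$, which spans $\ell$, and it annihilates $\ell$. Therefore $Y_i(x)\in\ell^\perp\setminus\ell$ is spacelike.

The vectors $Y_1(x)$ and $Y_2(x)$ are eigenvectors of $H$, with eigenvalues $-2$ and $-2c$. Conformality forces $c=1$. Finally, $X_1$ sends $(Y_1+Y_2)(x)$ to $H_1(x)\neq0$. So Lemma \ref{flat} applies to the sum of the triples.

\subsection{Simple groups}
Now $\g\not\cong\slt$ is simple. The totally isotropic parabolic subalgebra contains a subspace $\n$ of nilpotent elements of dimension at least $2$, so Proposition \ref{types} applies at $x$. Since $\tau(x)=0$, the point is not de Sitter or anti-de Sitter. If it is of Einstein type, we are done. Otherwise $\g=\oo(1,n)$ and $\Phi\neq\emptyset$, so we have the normal form of Theorem \ref{normal}.

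If the flow of $E$ is not proper, Proposition \ref{closing} gives a point $z$ fixed by some $\varphi_T$, near which $h$ is flat. The time-$T$ flow of $D$ fixes $(0,z)$ and multiplies $|dy|^2+h$ by $e^{2T}$. This metric is flat near $(0,z)$, as desired. It remains to show that a proper flow yields an invariant metric.

\emph{Away from the fixed points.} The level set $\{\rho=-1\}$ is the manifold $L$ of Lemma \ref{product}, for $\s\cong\oo(1,n-1)$. The nontrivial element of $N_G(S)/S$ acts on it isometrically for $g/|\tau|$, hence for $h$, by (\ref{tau}). It extends to an isometric involution $J$ of $C$ commuting with the flow. Let $f$ be given by Proposition \ref{gauge}, and put $s=f\rho$.

Suppose two points of $F$ lie in the same $G$-orbit. Move them by the flow to a common level $\rho\in\{1,0,-1\}$. As $E$ has no zero, their stabilizers then have the same identity component $S$, so the points differ by an element of $N_G(S)$. The group $N_G(S)/S$ is respectively trivial, the flow of $D$, or generated by $J$. So $s$ takes the same value at the two points.

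Thus $s$ extends to a $G$-invariant function on the set of nonfixed points. It is smooth, because on $\Omega$ it is independent of $y$. The tensor $(s/\tau)g$, defined on the dense set $\{\tau\neq0\}$, is $G$-invariant. By (\ref{tau}), on $\Omega$ it is a positive constant times $f\cdot(|dy|^2+h)$. It therefore extends to a smooth invariant metric in the conformal class on $G\Omega$.

\emph{At a fixed point.} Take linearizing coordinates $(u,w)$ in a product of Euclidean balls in $\R^{1,n}\times\R^{d-n-1}$. The metric $g_0$ in the conformal class whose volume is Lebesgue measure is $\g$-invariant. On $\{u\neq0\}$ our metric is $\chi g_0$, with $\chi$ constant along local orbits. So there are smooth positive functions $\chi_\pm$ near the origin such that $\chi=\chi_+(\langle u,u\rangle,w)$ outside the closed solid past cone, and $\chi=\chi_-(\langle u,u\rangle,w)$ outside the closed solid future cone.

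These two functions agree when their first argument is nonnegative. Hence $(\chi_--\chi_+)(\langle u,u\rangle,w)$ vanishes to infinite order along $\{\langle u,u\rangle=0\}$, including $\{u=0\}$. Its product with the indicator function of the open past cone is therefore smooth. This product is $\chi-\chi_+(\langle u,u\rangle,w)$. So $\chi$ extends smoothly and positively across $\{u=0\}$.

We have constructed a $G$-invariant metric in the conformal class on all of $M$, contrary to (1). This completes the proof. \qed

\end{document}
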